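\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\disk{{\mathbb D}}
\def\J{{\mathcal J}}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\z}{\zeta}

\begin{document}
\title[Polynomials without invariant densities]{Fibonacci-like and Feigenbaum polynomials without invariant densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F35; Secondary 37F10, 37C40, 37E05}

\begin{abstract}
We give a short proof of the theorem of Bruin and Todd that a Fibonacci-like or Feigenbaum polynomial of large critical order has no invariant probability absolutely continuous with respect to a conformal measure, except possibly on the omega-limit set of the critical point. One argument covers both classes, and one combinatorial hypothesis of the original theorem is removed. All the geometric estimates are derived directly from the Koebe lemma.
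\end{abstract}

\maketitle

\section{Introduction}

An invariant probability which has a density with respect to a reference measure, an \emph{acip} for short, describes the statistics of orbits that the reference measure can see. This paper concerns maps for which such a description fails. Let $f(z)=z^\ell+c_1$, where $\ell$ is even and $c_1$ is real, and let $\J$ be its Julia set. As reference measures we take the \emph{$\delta$-conformal measures}, $\delta\ge0$. These are the Borel probabilities $\mu_\delta$ on $\J$ with
\[
\mu_\delta(f(A))=\int_A|Df|^\delta\,d\mu_\delta
\]
for each Borel set $A$ on which $f$ is injective. Their existence for some $\delta$ is due to Sullivan \cite{Su}. For Feigenbaum maps, the infinitely renormalisable maps with periodic combinatorics, Avila and Lyubich \cite{AL} investigated when these measures are conservative.

Bruin and Todd \cite[Theorem 1]{BT} proved that, for large $\ell$, Feigenbaum maps and a class of Fibonacci-like maps have no acip, apart from any supported on the omega-limit set $\omega(0)$. For both classes the kneading map $Q$, recalled in Section~\ref{sec:prelims}, has $k-Q(k)$ bounded. So their theorem is contained in the following one.

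\begin{theorem}\label{thm:main}
For each $N\ge1$ there is $\ell_0$ with the following property. Suppose that $\ell\ge\ell_0$ is even, $c_1\in\R$, and the kneading map of $f(z)=z^\ell+c_1$ satisfies
\begin{equation}\label{eq:N}
k-Q(k)\le N\quad\text{for all }k\ge1.
\end{equation}
Then any acip of $f$, with respect to any conformal measure, is supported on $\omega(0)$.
\end{theorem}

In the Fibonacci-like case, \cite{BT} also assumes that $Q(k+1)>Q(Q^2(k)+1)$ for large $k$. We do not need this. The long-branched examples in \cite{BT} are a separate construction, which we do not revisit.

The proof in \cite{BT} uses the first return map to a wake bounded by external rays. It bounds the density from below by means of a study of dissipativity, Prado's ergodicity theorem \cite{Pr} and the Folklore Theorem. It then contradicts Kac's Lemma using scaling laws quoted from \cite{BKNS,B2,LS}. We keep the guiding idea of Bruin and Todd: an orbit which follows a central branch stays out of a fixed non-real region for a long time. None of the tools just listed is needed, however. Straight sectors replace the wakes, and the measure theory reduces to the fact that disjoint sets have total measure at most one. In place of the scaling laws we prove a crude one-sided estimate, in which we can afford to lose any fixed power of $\ell$ at each cutting time.

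Several ingredients have a history. Long return times were used to exclude acips in \cite{BM,DS}, and Dobbs \cite{D} bounded densities from below for general rational maps when the Lyapunov exponent is positive. The Koebe and area comparisons in Lemma~\ref{lem:lower} are standard for Poincar\'e series; compare \cite{AL}. Lemma~\ref{lem:tame} is a version, with the dependence on $\ell$ recorded, of the familiar control of pullbacks which meet the critical point boundedly often; see \cite{MS,SV}. Lemma~\ref{lem:space} uses the smallest interval argument of Denjoy, Blokh--Lyubich and Sullivan; see \cite{MS}. Bounding the scaling by a product of derivative estimates is close in spirit to \cite{BKNS} and \cite[Lemma 2.3]{LS}.

Section~\ref{sec:prelims} fixes the combinatorial notation and states the Koebe lemma. Section~\ref{sec:criterion} shows that an acip imposes an inequality on all real branches of the iterates of $f$. In Section~\ref{sec:fib} we show that the central branches violate this inequality. The appendix proves the facts on cutting times that we use.

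We write $x\gtrsim y$ if $x\ge\kappa y$ for some $\kappa>0$ depending only on $f$ and the measures in question, and $x\approx y$ if $x\gtrsim y\gtrsim x$. By contrast, the exponents called $a$ and $C$ below never depend on $\ell$ or $c_1$.

\section{Preliminaries}\label{sec:prelims}

Write $c_n=f^n(0)$. The \emph{central branch} of $f^n$ is the largest real interval with left endpoint $0$ on which $f^n$ is monotone. If its image contains $0$, then $n$ is a \emph{cutting time}. For the maps we consider, the cutting times form an infinite sequence $1=S_0<S_1<\cdots$, and the \emph{kneading map} is given by
\[
S_k-S_{k-1}=S_{Q(k)},\qquad 0\le Q(k)<k;
\]
see \cite{B1}. A map is \emph{Fibonacci-like} if \eqref{eq:N} holds for some $N$. A Feigenbaum map has $Q(k+p)=Q(k)+p$ for some $p\ge1$ and all large $k$, so it too satisfies \eqref{eq:N}, with $N$ determined by its combinatorics.

From now on we assume \eqref{eq:N} and $\ell\ge4$. Then
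\begin{equation}\label{eq:growth}
2S_{k-N}\le S_k\le2S_{k-1}\quad\text{for }k\ge N,
\end{equation}
and $S_k-S_{k-1}\to\infty$. Hence $0$ is not periodic, since otherwise all multiples of its period would be cutting times. As $S_0=1$, we have $c_1<0$. The orbit of $0$ is bounded, since otherwise $c_n>0$ for all $n\ge2$ and every $n$ would be a cutting time.

Say that $x\in\R$ has \emph{depth} $n\ge0$ if $f^n(x)=0$. There is at most one such $n$, and the real critical points of $f^n$ are the points of depth less than $n$. Let $\z_k>0$ be the zero of $f^{S_k}$ in its central branch, and put $I_k=[-\z_k,\z_k]$. The points $\pm\z_k$ are the \emph{closest precritical points}. By construction, for $k\ge1$ the central branch of $f^{S_k}$ is $[0,\z_{k-1}]$, and
\begin{equation}\label{eq:closest}
\z_k\text{ is the only point of }(0,\z_{k-1})\text{ of depth at most }S_k.
\end{equation}
The next lemma is proved in the appendix.

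\begin{lemma}\label{lem:comb}
Let $M=2^{4N+1}$. For $k>4N$:
\begin{itemize}
\item[(a)] $|f^{S_{k-1}}(\z_k)|=\z_{Q(k)}<|c_{S_{k-1}}|\le\z_{Q(k)-1}$, and $\z_k<|c_{S_k}|\le\z_{k-N}$;
\item[(b)] $I_k\subset f^{S_k}([0,\z_{k-1}])\subset I_{k-2N}$;
\item[(c)] for each $x\in\R$, at most $M$ of the times $0\le j<S_k$ have $f^j(x)\in I_{k-3N-1}$.
\end{itemize}
\end{lemma}

We use both classical forms of the Koebe lemma. Part (a) is in \cite[Theorem 1.3]{Po}. Part (b) holds because $f$ has negative Schwarzian derivative; see \cite[Section IV.1]{MS}.

\begin{lemma}[Koebe]\label{lem:koebe}
\textup{(a)} If $g$ is univalent on the unit disk $\disk$ and $w\in\disk$, then
\[
\frac{1-|w|}{(1+|w|)^3}\le\frac{|Dg(w)|}{|Dg(0)|}\le\frac{1+|w|}{(1-|w|)^3}.
\]
\textup{(b)} Let $U'\subset U$ be real intervals such that $f^n|_U$ is a diffeomorphism and both components of $f^n(U\sm U')$ have length at least $\tau|f^n(U')|$. Then $|Df^n(x)|\le(1+1/\tau)^2|Df^n(y)|$ for all $x,y\in U'$.
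\end{lemma}

\section{A condition which rules out acips}\label{sec:criterion}

In this section we suppose that $\mu\ll\mu_\delta$ is an acip with $\mu(\omega(0))<1$. We use only that $\ell\ge4$, that $c_1<0$ and that the critical orbit is bounded.

\begin{proposition}\label{prop:criterion}
There is $K<\infty$ with the following property. Let $n\ge1$ and $0<\rho\le1$. If $f^n$ maps an interval in $(0,\infty)$ diffeomorphically onto $(-\rho,\rho)$, and its inverse $g$ has $|Dg(0)|\ge\rho$, then $n\rho^8\le K$.
\end{proposition}

The proof rests on the following lemma. Let $P$ be the closure of $\{c_n:n\ge1\}$ and let $\Omega=\C\sm P$. Since $P$ is a compact subset of $\R$, the open set $\Omega$ is connected.

\begin{lemma}\label{lem:lower}
We have $\delta<2$. Moreover, for each compact $X\subset\Omega$ there is $\eta>0$ such that $\mu_\delta(f^{-n}(A))\ge\eta\,\mu_\delta(A)$ for all $n\ge0$ and all Borel sets $A\subset X$.
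\end{lemma}

\begin{proof}
For $z\in\Omega$ put $\Lambda_{n,t}(z)=\sum_{f^n(y)=z}|Df^n(y)|^{-t}$. By conformality,
\[
\mu_\delta(f^{-n}(A))=\int_A\Lambda_{n,\delta}\,d\mu_\delta\quad\text{for }A\subset\Omega.
\]
All branches of $f^{-n}$ are univalent on every disk in $\Omega$. So Lemma~\ref{lem:koebe}(a), applied along chains of disks, shows that the values of $\Lambda_{n,\delta}$ on a compact subset of $\Omega$ are comparable with one another, uniformly in $n$.

The recurrent points of $P$ lie in $\omega(0)$, so Poincar\'e recurrence gives $\mu(P)<1$. Choose a compact $Y\subset\Omega$ with $\mu(Y)>0$. Since $\mu(f^{-n}(Y))=\mu(Y)$, absolute continuity gives $\inf_n\mu_\delta(f^{-n}(Y))>0$. Thus $\inf_n\sup_Y\Lambda_{n,\delta}>0$, and therefore $\inf_n\inf_X\Lambda_{n,\delta}>0$ for every compact $X\subset\Omega$. This proves the second statement.

Now take a closed disk $B$ in the basin of infinity. The sets $f^{-n}(B)$ are uniformly bounded, and each point lies in only finitely many of them. So their areas, which are the integrals of $\Lambda_{n,2}$ over $B$, tend to $0$. If $\delta\ge2$ this is impossible, because then $\Lambda_{n,2}\ge\Lambda_{n,\delta}^{2/\delta}$.
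\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\Sigma=\{z\ne0:|\arg z|<\pi/\ell\}$. On the half-plane $\operatorname{Re}z>c_1$ consider the inverse branch $h(z)=e^{2\pi i/\ell}(z-c_1)^{1/\ell}$ of $f$, and put
\[
X=h\big(\J\cap\{\operatorname{Re}z\ge0\}\big).
\]
This is a compact subset of $\J\sm\{0\}$ on which $\frac{3\pi}{2\ell}<\arg z<\frac{5\pi}{2\ell}$. As $\ell\ge4$, it lies in the open upper half-plane and misses $\pm\Sigma$. Since $f$ is even, $f^2(X)=\J$. Since $f$ sends $\mu_\delta$-null sets to $\mu_\delta$-null sets, it follows that $\mu_\delta(X)>0$.

The critical values of $f^n$ are real, so $g$ extends to a univalent map on $V=\C\sm\{x\in\R:|x|\ge\rho\}$, with $f^n\circ g=\mathrm{id}$.

\begin{claim}
For $0\le j<n$, the set $f^j(g(V))$ lies in $\Sigma$ or in $-\Sigma$.
\end{claim}

Indeed, let $y=f^j(g(z))$ with $z\in V$. Differentiating $f^n\circ g=\mathrm{id}$ shows that $y\ne0$. Suppose that $y$ lies on the boundary of $\pm\Sigma$, so that $f(y)$ is real and $y$ is not. Then $z=f^{n-j}(y)$ is real, and hence so is $y$, a contradiction. Thus the connected set $f^j(g(V))$ misses both boundaries. It contains the non-zero real point $f^j(g(0))$, and the claim follows.

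As $g(0)>0$ we have $g(V)\subset\Sigma$, so $A:=h(g(X))$ is a subset of $X$. By the claim, $f^j(A)\cap X=\emptyset$ for $1\le j\le n$. Hence $A,f^{-1}(A),\dots,f^{-n}(A)$ are pairwise disjoint, and Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:tower}
n\,\eta\,\mu_\delta(A)\le1.
\end{equation}

It remains to estimate $\mu_\delta(A)$. The map $\psi(w)=2\rho w/(1+w^2)$ sends $\disk$ conformally onto $V$, with $D\psi(0)=2\rho$. For $u=\sqrt{1+\rho^2}-\rho$ we have $\psi(iu)=i$, $1-u\approx\rho$ and $|D\psi(iu)|\approx1/\rho$. So Lemma~\ref{lem:koebe}(a), applied to $g\circ\psi$, yields
\[
|Dg(i)|\gtrsim\rho^3|Dg(0)|\ge\rho^4.
\]
By the same lemma in the upper half-plane, $|Dg|\gtrsim\rho^4$ on $X$. Also $|Dh|\gtrsim1$ on $\J\cap\Sigma$. Since $\delta<2$,
\[
\mu_\delta(A)=\int_X|D(h\circ g)|^\delta\,d\mu_\delta\gtrsim\rho^{4\delta}\ge\rho^8.
\]
Together with \eqref{eq:tower}, this proves the proposition.
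\end{proof}

\section{Fibonacci-like and Feigenbaum combinatorics}\label{sec:fib}

We will apply Proposition~\ref{prop:criterion} to the central branches, using the following estimates. The whole of this section takes place on the real line.

\begin{proposition}\label{prop:scaling}
There is $C=C(N)>0$ such that, if $\ell>3N+1$, then for $k>6N$:
\begin{itemize}
\item[(a)] $|Df^{S_k}|\le\ell^C\z_{k-2N}/\z_{k-1}$ on $I_{k-1}$;
\item[(b)] $\z_k\gtrsim\lambda^k$, where $\lambda=\ell^{-C/(\ell-3N-1)}$.
\end{itemize}
\end{proposition}

\subsection{Koebe space}

For a compact interval $J$ of positive length and $a\ge0$, let $J[a]$ be the open $\ell^{-a}|J|$-neighbourhood of $J$. Call a map $F$ \emph{$a$-tame on $J$} if
\[
|DF|\le\ell^a\,\frac{|F(J)|}{|J|}\quad\text{on }J[a].
\]
This condition weakens as $a$ grows, and it implies that
\begin{equation}\label{eq:into}
F(J[a+b])\subset F(J)[b]\quad\text{for all }b\ge0.
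\end{equation}
Hence tameness adds under composition: if $F$ is $a$-tame on $J$ and $G$ is $b$-tame on $F(J)$, then $G\circ F$ is $(a+b)$-tame on $J$.

The map $f$ is $2$-tame on every $J$. Indeed, if $r=\max_J|x|$, then $|J|\le2r$ and $|f(J)|\ge r^{\ell-1}|J|/2$, while on $J[2]$
\[
|Df|\le\ell r^{\ell-1}(1+2\ell^{-2})^{\ell-1}\le2\ell r^{\ell-1}\le\ell^2r^{\ell-1}/2.
\]

\begin{lemma}\label{lem:tame}
For all integers $m,a\ge0$ there is an integer $C(m,a)$, independent of $f$, with the following property. If $c_j\in f^n(J)[a]$ for at most $m$ indices $1\le j\le n$, then $f^n$ is $C(m,a)$-tame on $J$.
\end{lemma}

\begin{proof}
Put $T=f^n(J)[a]$ and $\eps=\ell^{-a}$. Suppose first that there is no such index. Then $f^n$ maps an interval $U\supset J$ diffeomorphically onto $T$. Let $U'\subset U$ be the preimage of the $\frac\eps2|f^n(J)|$-neighbourhood of $f^n(J)$. By Lemma~\ref{lem:koebe}(b) with $\tau=\eps/4$,
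\[
|Df^n|\le25\eps^{-2}|f^n(J)|/|J|\quad\text{on }U'.
\]
Consequently both components of $U'\sm J$ have length at least $\eps^3|J|/50$. As $50<\ell^3$, we can take $C(0,a)=3a+3$.

Otherwise let $j$ be the least index with $c_j\in T$, and use induction on $m$. By the case just treated, $f^{j-1}$ is $(3a+3)$-tame on $f^{n-j+1}(J)$. So $f^j$ is $(3a+5)$-tame on $J'=f^{n-j}(J)$, and by \eqref{eq:into} it maps $J'[4a+5]$ into $T$. Thus $c_s\in J'[4a+5]$ implies $c_{s+j}\in T$, and this happens for at most $m-1$ indices $1\le s\le n-j$. Hence $f^{n-j}$ is $C(m-1,4a+5)$-tame on $J$, and we can take $C(m,a)=C(m-1,4a+5)+3a+5$.
\end{proof}

\begin{lemma}\label{lem:space}
Let $a=C(4M,0)$. Then $\z_{k-N-1}\ge(1+\ell^{-a})\z_k$ for all $k>4N$.
\end{lemma}

\begin{proof}
Let $J=[0,\z_k]$ and $J_j=f^j(J)$. The interval $J_{S_k}$ has endpoints $0$ and $c_{S_k}$, so by Lemma~\ref{lem:comb}(a) it contains $J$ or $-J$. Hence $J_{S_k+j}\supset J_j$ for $j\ge1$, and some $J_s$ with $1\le s\le S_k$ is shortest among all the $J_j$, $j\ge1$.

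If $x\in J_j$ and $1\le j\le S_k$, then $f^{S_k-j}(x)\in J_{S_k}\subset I_{k-N}$. So by Lemma~\ref{lem:comb}(c), no point lies in more than $M$ of $J_1,\dots,J_{S_k}$. If $c_j\in J_s[0]$, then $J_j$ meets $J_s[0]$ and is at least as long as $J_s$, so it contains one of the four endpoints of $J_s$ and $J_s[0]$. This happens for at most $4M$ indices $1\le j\le s$. By Lemma~\ref{lem:tame}, $f^s$ is $a$-tame on $J$.

By Lemma~\ref{lem:comb}(a), $J_{S_{k-1}}$ equals, up to sign, the interval
\[
L=[\z_{Q(k)},|c_{S_{k-1}}|]\subset[\z_k,\z_{k-N-1}].
\]
If the lemma were false, we would have $L\subset J[a]$ and $|L|<\ell^{-a}|J|$. Tameness would then give $|J_{S_{k-1}+s}|=|f^s(L)|<|J_s|$, contrary to the choice of $s$.
\end{proof}

\subsection{Central branches}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
(a) Let $J=[0,\z_{k-1}]$ and let $a$ be as in Lemma~\ref{lem:space}. By Lemma~\ref{lem:comb}(b), $f^{S_k}(J)\subset I_{k-2N}$. So Lemma~\ref{lem:space}, applied at $k-2N$, gives
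\[
f^{S_k}(J)[a+1]\subset I_{k-3N-1}.
\]
By Lemma~\ref{lem:comb}(c), this interval contains $c_j$ for at most $M$ indices $1\le j\le S_k$. Hence $f^{S_k}$ is $C(M,a+1)$-tame on $J$. Since $|f^{S_k}(J)|\le2\z_{k-2N}$ and $f$ is even, (a) holds with $C=C(M,a+1)+1$.

(b) We may assume that $k>7N$. For $j\le k$ let $x_j=|f^{S_j}([0,\z_k])|$. Since $|f([0,\z_k])|=\z_k^\ell$, we have $x_{7N}\lesssim\z_k^\ell$. For $7N<j\le k$, Lemma~\ref{lem:comb}(a) shows that $f^{S_{j-1}}([0,\z_k])\subset I_{Q(j)-1}$. As $f^{S_j}=f^{S_{Q(j)}}\circ f^{S_{j-1}}$, part (a) gives
\[
\frac{x_j}{x_{j-1}}\le\ell^C\,\frac{\z_{Q(j)-2N}}{\z_{Q(j)-1}}\le\ell^C\,\frac{\z_{j-3N}}{\z_j}.
\]
The product of the ratios $\z_{j-3N}/\z_j$ telescopes, and is at most $(\z_0/\z_k)^{3N}$. Therefore
\[
\z_k<|c_{S_k}|=x_k\lesssim\ell^{Ck}\z_k^{\ell-3N},
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $C$ depends only on $N$, we can choose $\ell_0>3N+1$ so that $2^{1/N}\lambda^8>1$ whenever $\ell\ge\ell_0$. By Proposition~\ref{prop:scaling} there is $\kappa>0$ such that, for $k>6N$, the number $\rho_k=\kappa\lambda^k$ satisfies
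\[
\rho_k\le\min\{1,\z_k\}\quad\text{and}\quad|Df^{S_k}(\z_k)|\le1/\rho_k.
\]
By Lemma~\ref{lem:comb}(b), $f^{S_k}$ maps a subinterval of $(0,\z_{k-1})$ diffeomorphically onto $(-\rho_k,\rho_k)$, sending $\z_k$ to $0$. If there were an acip not supported on $\omega(0)$, then $S_k\rho_k^8$ would be bounded, by Proposition~\ref{prop:criterion}. But \eqref{eq:growth} gives
\[
S_k\rho_k^8\gtrsim(2^{1/N}\lambda^8)^k\to\infty.\qedhere
\]
\end{proof}

\section*{Appendix}

Parts (a) and (b) of Lemma~\ref{lem:comb} are standard; see \cite{B1}. All three parts follow quickly from \eqref{eq:closest}.

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
(a) We prove this for all $k>N$. The map $x\mapsto|f^{S_{k-1}}(x)|$ is a homeomorphism from $(0,\z_{k-1})$ onto $(0,|c_{S_{k-1}}|)$ which lowers depths by $S_{k-1}$. By \eqref{eq:closest}, the image of $\z_k$ is the only point of $(0,|c_{S_{k-1}}|)$ of depth at most $S_{Q(k)}$. So it is the smallest positive point of depth $S_{Q(k)}$, namely $\z_{Q(k)}$, and $\z_{Q(k)-1}$ is not in this interval. This is the first statement. Applied at $k+1$ it gives the second, because $k+1-N\le Q(k+1)\le k$.

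(b) The interval $f^{S_k}([0,\z_{k-1}])$ contains $0$ and has endpoints $c_{S_k}$ and $c_{S_{Q(k)}}$. By (a), applied at $k$ and at $Q(k)$, both have modulus in $(\z_k,\z_{k-2N}]$.

(c) Let $p=k-3N-1$ and $0<s<S_p-S_{p-1}$. The interval $f^s(I_p)$ omits $\pm\z_{p-1}$, since $I_p$ has no point of depth $s+S_{p-1}$. It contains $f^s(\z_p)$, whose depth lies strictly between $S_{p-1}$ and $S_p$, and which is therefore outside $I_{p-1}$. So $f^s(I_p)$ is disjoint from $I_{p-1}\supset I_p$. Hence, by \eqref{eq:growth}, any two visits of an orbit to $I_p$ are separated by a time of at least
\[
S_{Q(p)}\ge S_{k-4N-1}\ge S_k/M.\qedhere
\]
\end{proof}

\begin{thebibliography}{BKNS}

\bibitem[AL]{AL} A. Avila, M. Lyubich, \emph{Hausdorff dimension and conformal measures of Feigenbaum Julia sets}, J. Amer. Math. Soc. \textbf{21} (2008), 305--363.

\bibitem[BM]{BM} M. Benedicks, M. Misiurewicz, \emph{Absolutely continuous invariant measures for maps with flat tops}, Publ. Math. IH\'ES \textbf{69} (1989), 203--213.

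\bibitem[B1]{B1} H. Bruin, \emph{Combinatorics of the kneading map}, Internat. J. Bifur. Chaos \textbf{5} (1995), 1339--1349.

\bibitem[B2]{B2} H. Bruin, \emph{Topological conditions for the existence of absorbing Cantor sets}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2229--2263.

\bibitem[BKNS]{BKNS} H. Bruin, G. Keller, T. Nowicki, S. van Strien, \emph{Wild Cantor attractors exist}, Ann. of Math. \textbf{143} (1996), 97--130.

\bibitem[BT]{BT} H. Bruin, M. Todd, \emph{Complex maps without invariant densities}, Nonlinearity \textbf{19} (2006), 2929--2945; arXiv:math/0606677.

\bibitem[D]{D} N. Dobbs, \emph{Measures with positive Lyapunov exponent and conformal measures in rational dynamics}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2803--2824.

\bibitem[DS]{DS} N. Dobbs, B. Skorulski, \emph{Non-existence of absolutely continuous invariant probabilities for exponential maps}, Fund. Math. \textbf{198} (2008), 283--287.

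\bibitem[LS]{LS} G. Levin, G. \'Swi\c{a}tek, \emph{Dynamics and universality of unimodal mappings with infinite criticality}, Comm. Math. Phys. \textbf{258} (2005), 103--133; arXiv:math/0306033.

\bibitem[MS]{MS} W. de Melo, S. van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem[Pr]{Pr} E. Prado, \emph{Ergodicity of conformal measures for unimodal polynomials}, Conform. Geom. Dyn. \textbf{2} (1998), 29--44.

\bibitem[SV]{SV} S. van Strien, E. Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782; erratum, \textbf{20} (2007), 267--268.

\bibitem[Su]{Su} D. Sullivan, \emph{Conformal dynamical systems}, in: Geometric dynamics, Lecture Notes in Math. 1007, Springer, Berlin, 1983, 725--752.

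\end{thebibliography}

\end{document}
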